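\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Zeros of combinations of arbitrary Euler products for $\sigma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,\dots,F_M$, $M\ge2$, be Euler products converging absolutely for $\sigma>1$, and suppose that $\sum_p|a_i(p)-a_j(p)|/p$ diverges for $i\ne j$. We prove that every linear combination of them with non-zero $p$-finite coefficients has $\gg T$ zeros up to height $T$ in each vertical strip lying just to the right of $\sigma=1$. No further bound on the coefficients and no orthogonality is assumed. This removes three of the five axioms from a theorem of Righetti, and leads to a necessary and sufficient condition for his conclusion. For combinations with constant coefficients we show that the real parts of the zeros are dense in $(1,\min(\sigma^*,1+\eta))$, where $\sigma^*$ is their supremum and $\eta>0$ does not depend on the coefficients. For polynomials in automorphic $L$-functions, the Ramanujan conjecture is needed for only one of the representations, and for none if one of them has degree at most two.
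\end{abstract}

\maketitle

\section{Introduction}

An Euler product has no zeros where it converges absolutely, but a sum of Euler products usually has many. The first examples are due to Davenport and Heilbronn \cite{DH}, who found zeros of Hurwitz zeta functions with $\sigma=\re s>1$. Their method rests on Bohr's theory: it is enough to produce one zero after the numbers $p^{-it}$ have been replaced by independent points of the unit circle. Saias and Weingartner \cite{SW} carried this out for all combinations of Dirichlet $L$-functions, by means of a weak form of joint universality. Booker and Thorne \cite{BT} then treated polynomials in automorphic $L$-functions satisfying the Ramanujan conjecture.

Righetti \cite{R1} gave an axiomatic version. He considered a class of functions with the following properties.
\begin{enumerate}[(E1),leftmargin=.5in]
\item $F(s)=\sum_n a_F(n)n^{-s}$, and the series converges absolutely for $\sigma>1$.
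\item $F(s)=\exp\big(\sum_p\sum_{k\ge1}b_F(p^k)p^{-ks}\big)$, and the double series converges absolutely for $\sigma>1$.
\item $a_F(p)\ll_F1$.
\item $\sum_p\sum_{k\ge2}|b_F(p^k)|p^{-k}<\infty$.
\item $\sum_{p\le x}a_F(p)\overline{a_G(p)}/p=(m_{F,G}+o(1))\log\log x$ for all $F,G$ in the class, and $m_{F,F}>0$.
\end{enumerate}
Here $F$ and $G$ are called orthogonal when $m_{F,G}=0$. Let $\cW$ be the ring of Dirichlet series converging absolutely at $s=1$. Let $\cF\subset\cW$ be the subring of $p$-finite series, those supported on integers composed of a finite set of primes. We say that $F$ has \emph{property} (Z) if there is $\eta>0$ such that, whenever $1<\sigma_1<\sigma_2\le1+\eta$,
\[
\#\{s=\sigma+it : F(s)=0,\ \sigma_1<\sigma<\sigma_2,\ A<t<A+T\}\gg T
\]
for all large $T$, uniformly in $A\in\R$.

\begin{theorem*}[Righetti \cite{R1}]
If $F_1,\dots,F_N$ satisfy {\rm(E1)--(E5)} and are pairwise orthogonal, and $P\in\cF[X_1,\dots,X_N]$ has at least two non-zero terms, then $P(F_1,\dots,F_N)$ has property {\rm(Z)}.
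\end{theorem*}

Kirila \cite{Kir} studied non-coincident zeros under the same axioms. Pa\'nkowski and Righetti \cite{PR} found zeros of a two-term sum $L+f$, where $f\in\cW$ has bounded logarithm, under the hypothesis $\sum_p|a_L(p)|/p=\infty$ and a bound for the $b_L(p^k)$. They point out that sums of three or more terms are much harder.

We show that a divergence condition of this kind is all that is needed, for any number of terms. From now on an \emph{Euler product} is any function satisfying (E1) and (E2). These functions form a multiplicative group. We write $a_j,b_j$ for the coefficients of $F_j$, and note that $b_j(p)=a_j(p)$.

\begin{definition}
Two Euler products $F,G$ are \emph{inequivalent} if their local factors differ at infinitely many primes. They are \emph{separated} if
\[
\sum_p\frac{|b_F(p^k)-b_G(p^k)|}{p^k}=\infty\qquad\text{for some }k\ge1 .
\]
\end{definition}

We do not use universality, which may fail in this generality. Its place is taken by the following statement, proved in Section \ref{sec:prop}. Let $\D$ be the closed unit disc, $\T$ the unit circle and $\cP$ the set of primes. For $Q\subseteq\cP$, let $\cA(Q)$ be the uniform closure on $\D^Q$ of the polynomials in the variables $z_p$, $p\in Q$.

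\begin{proposition}\label{prop:main}
For each $M\ge2$ there is an integer $m=m(M)$ with the following property. For $1\le j\le M$ let $d_j\in\C$ and let $e_j\in\cA(Q)$ satisfy $|e_j|\le1$. Let $g_{j,p}$, $p\in Q$, be continuous on $\D$ and holomorphic inside, with $g_{j,p}(0)=0$ and $\sum_p\max|g_{j,p}|<\infty$. Put
\[
f(z)=\sum_{j=1}^Md_j\exp\Big(e_j(z)+\sum_{p\in Q}g_{j,p}(z_p)\Big),\qquad
\mu_{ij}(p,r)=\max_{|w|\le r}\re\,(g_{i,p}-g_{j,p})(w).
\]
Suppose that $B\subseteq Q$ is a union of disjoint finite sets $B_1,\dots,B_m$ such that
\begin{equation}\label{eq:blocks}
\sum_{p\in B_l}\mu_{ij}(p,\tfrac12)\ge1\qquad\text{for all $l$ and all $i\ne j$.}
\end{equation}
If $f$ has no zero on $\T^Q$, then
\begin{enumerate}[\rm(a)]
\item $f$ has no zero on $\D^Q$;
\item there is an index $i$ such that $|d_i|>|d_j|\exp\big(\sum_{p\in Q\setminus B}\mu_{ji}(p,1)\big)$ for all $j\ne i$.
\end{enumerate}
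\end{proposition}

Part (b) says that a combination can avoid zero only when one of its terms dominates. It gives our main result.

\begin{theorem}\label{thm:main}
Let $F_1,\dots,F_M$, $M\ge2$, be pairwise separated Euler products, and let $D_1,\dots,D_M\in\cF$ be non-zero. Then $D_1F_1+\dots+D_MF_M$ has property {\rm(Z)}.
\end{theorem}

Thus Righetti's conclusion holds for any Euler products $F_1,\dots,F_N$ such that
\begin{equation}\label{eq:l1}
\sum_p\frac{|n_1a_1(p)+\dots+n_Na_N(p)|}{p}=\infty\qquad\text{for all }n\in\Z^N\setminus\{0\},
\end{equation}
because distinct monomials in the $F_j$ are then separated. Condition \eqref{eq:l1} follows at once from (E3), (E5) and orthogonality. It involves only integer vectors, so it also holds for the pair $\zeta(s),\zeta(s)^{\sqrt2}$. Theorem \ref{thm:main} also applies to polynomials in $\zeta(s)$ and $\zeta(2s-1)$, although the second function violates (E4) and (E5).

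For the converse, and for products which are not all separated, we use a weak form of (E4):
\begin{enumerate}[leftmargin=.6in]
\item[(E4$^*$)] $\sum_p\sum_{k>K}|b_F(p^k)|p^{-k}<\infty$ for some $K$.
\end{enumerate}
It holds whenever $b_F(p^k)\ll p^{k\theta}$ for some $\theta<1$. Under (E4$^*$), $F$ and $G$ fail to be separated exactly when $\log(F/G)\in\cW$.

\begin{theorem}\label{thm:dich}
Let $F=D_1F_1+\dots+D_MF_M$, where $D_j\in\cW$ and the $F_j$ are Euler products satisfying {\rm(E4$^*$)}. Then $F$ has property {\rm(Z)}, or $F=DF_j$ for some $j$ and some $D\in\cW$.

If the $D_j$ are non-zero elements of $\cF$, the $F_j$ are pairwise inequivalent, and at least one pair of them is separated, then $F$ has property {\rm(Z)}.
\end{theorem}

\begin{corollary}\label{cor:iff}
For Euler products $F_1,\dots,F_N$ satisfying {\rm(E4$^*$)}, the following are equivalent.
\begin{enumerate}[\rm(i)]
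\item $P(F_1,\dots,F_N)$ has property {\rm(Z)} for every $P\in\cF[X_1,\dots,X_N]$ with at least two non-zero terms.
\item $P(F_1,\dots,F_N)$ has a zero with $\sigma>1$ for every $P\in\C[X_1,\dots,X_N]$ with exactly two non-zero terms.
\item No product $F_1^{n_1}\cdots F_N^{n_N}$ with $n\in\Z^N\setminus\{0\}$ is bounded in $\sigma>1$.
\item Each such product is separated from $1$.
\end{enumerate}
Under {\rm(E4)}, they are all equivalent to \eqref{eq:l1}.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). If the product in (iii) is less than $C$ in modulus, then $\prod_{n_j>0}F_j^{n_j}-C\prod_{n_j<0}F_j^{-n_j}$ has no zero with $\sigma>1$; so (ii) implies (iii). A product not separated from $1$ has its logarithm in $\cW$, so (iii) implies (iv). Theorem \ref{thm:main} shows that (iv) implies (i). Under (E4), only $k=1$ matters in the definition of separation.
\end{proof}

If orthogonality is retained, we can say exactly how far (E3) may be relaxed.

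\begin{corollary}\label{cor:psi}
Let $\psi\ge1$ be non-decreasing. Righetti's theorem remains true with {\rm(E3)} replaced by $a_F(p)\ll_F\psi(p)$ if and only if $\sum_p1/(p\psi(p))=\infty$.
\end{corollary}

\begin{proof}
Suppose that the series diverges, and let $a=\sum_jn_ja_j$ with $n\ne0$. By orthogonality, $\sum_{p\le x}|a(p)|^2/p\ge c\sum_{p\le x}1/p-C$ for some $c>0$. Partial summation gives $\sum_p|a(p)|^2/(p\psi(p))=\infty$, and \eqref{eq:l1} follows.

Suppose that it converges. We may replace $\psi(p)$ by $\min(\psi(p),\sqrt p)$. Define $a(p)$ recursively: take $a(p)=0$ if $\sum_{q<p}(a(q)^2-1)/q\ge1/p$, where $q$ runs over primes, and $a(p)=\psi(p)$ otherwise. All partial sums of $\sum_p(a(p)^2-1)/p$ then lie in $[0,1]$. By partial summation, $\sum_pa(p)/p=\sum_pa(p)^2/(p\psi(p))<\infty$. Hence $F=\exp(\sum_pa(p)p^{-s})$ satisfies (E1), (E2), (E4) and (E5) and is bounded, so $F-C$ has no zeros for large $C$.
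\end{proof}

We turn to the range of $\sigma$. Let $Z(F)$ be the closure in $(1,\infty)$ of the set of real parts of the zeros of $F$ with $\sigma>1$, and let $\sigma^*(F)=\sup Z(F)$. Bombieri and Ghosh \cite[p.~230]{BG} conjectured that $Z(F)=(1,\sigma^*(F)]$ for linear combinations of $L$-functions. The theorem of \cite{R1} gives an interval $(1,1+\eta]$ with $\eta$ depending on the coefficients. In \cite{R2} Righetti disproved the conjecture, and showed that $Z(F)$ has no isolated points for orthogonal Euler products subject to growth conditions. Part (a) of Proposition \ref{prop:main} shows that the conjecture is true in a fixed neighbourhood of $1$.

\begin{theorem}\label{thm:range}
Let $F_1,\dots,F_M$ be pairwise separated Euler products. There are constants $\eta>0$ and $h_0$, depending only on the $F_j$, with the following property. If $F=\sum_jc_jF_j$, where $c_j\in\C$ and at least two $c_j$ are non-zero, then
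\[
Z(F)=(1,\beta_0]\cup[\alpha_1,\beta_1]\cup\dots\cup[\alpha_h,\beta_h],\qquad1<\beta_0<\alpha_1<\beta_1<\dots<\alpha_h<\beta_h,
\]
where $0\le h\le h_0$ and $\beta_0\ge\min(\sigma^*(F),1+\eta)$.

Suppose also that the $F_j$ satisfy {\rm(E4)} and that $|c_1|=\max_j|c_j|$, and put
\[
\Phi(\sigma)=\sum_{j\ge2}\Big|\frac{c_j}{c_1}\Big|\exp\Big(\sum_p\frac{|a_j(p)-a_1(p)|}{p^\sigma}\Big).
\]
There is $C$, depending only on the $F_j$, such that $\sigma^*(F)\le\sigma$ if $\Phi(\sigma)\le1/C$, while $\sigma\in Z(F)$ if $\Phi(\sigma)\ge C$ and $\sigma\le1+\eta$.
\end{theorem}

By the counterexamples in \cite{R2}, one cannot take $\eta=\infty$.

\subsection{Applications}\leavevmode\medskip

\noindent\textbf{Dirichlet $L$-functions.} Let $\chi_1,\dots,\chi_M$ be distinct characters modulo $q$, and put $\kappa_j=\varphi(q)^{-1}\sum_{a\bmod q}|\chi_j(a)-\chi_1(a)|$. For $1<\sigma\le2$ we have $\sum_p|\chi_j(p)-\chi_1(p)|p^{-\sigma}=-\kappa_j\log(\sigma-1)+O_q(1)$. So for $F=\sum_jc_jL(s,\chi_j)$, normalized as in Theorem \ref{thm:range}, both $\min(\beta_0-1,1)$ and $\min(\sigma^*(F)-1,1)$ have the exact order
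\[
\max_{j\ge2}|c_j/c_1|^{1/\kappa_j},
\]
with implied constants depending only on $q$.\medskip

\noindent\textbf{Automorphic $L$-functions.} Booker and Thorne assume the Ramanujan conjecture for every representation. They observe \cite[Remark (3)]{BT} that a fourth moment bound and Hypothesis H, again for every representation, would suffice. We need information on only one.

\begin{corollary}\label{cor:aut}
Let $\pi_1,\dots,\pi_N$ be pairwise non-isomorphic unitary cuspidal automorphic representations of $\mathrm{GL}_{r_j}(\mathbb{A}_\Q)$. Suppose that $r_1\le2$, or that $\pi_1$ satisfies the Ramanujan conjecture at all but finitely many primes. If $P\in\cF[X_1,\dots,X_N]$ has two non-zero terms with different exponents of $X_1$, then $P(L(s,\pi_1),\dots,L(s,\pi_N))$ has property {\rm(Z)}.
\end{corollary}

\begin{proof}
We have $b_j(p^k)\ll p^{k\theta}$ with $\theta<\frac12$ \cite{RS}, which gives (E4). Omit a suitable finite set of primes from all sums, and put $\ell=-\log(\sigma-1)$. The partial Rankin--Selberg $L$-function of $\pi_i\times\tilde\pi_j$ converges absolutely for $\sigma>1$. At $s=1$ it has a simple pole if $i=j$, and a finite non-zero value otherwise \cite{JS,Sh}. Therefore
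\begin{equation}\label{eq:RS}
\sum_{p,k}k\,b_i(p^k)\overline{b_j(p^k)}\,p^{-k\sigma}=\delta_{ij}\ell+O(1)\qquad(\sigma\to1^+).
\end{equation}
The case $i=j$ gives (E1) and (E2). For $b=\sum_jn_jb_j$ we obtain
\[
\sum_{p,k}k\,b(p^k)\overline{b_i(p^k)}\,p^{-k\sigma}=n_i\ell+O(1),\qquad\sum_{p,k}k|b(p^k)|^2p^{-k\sigma}\ll\ell .
\]
In particular, distinct monomials are inequivalent. By Theorem \ref{thm:dich}, it remains to show that $\sum_p|b(p)|/p=\infty$ when $n_1\ne0$.

We have $\sum_p\sum_{k\ge2}k|b_1(p^k)|^2p^{-k}<\infty$ and $\sum_p|a_1(p)|^4p^{-\sigma}\ll\ell$. Both are clear under the Ramanujan conjecture, which holds for $r_1=1$. For $r_1=2$, the first follows from the Kim--Sarnak exponent $7/64$ \cite{Kim}. The second follows from \eqref{eq:RS} for the cuspidal constituents of the adjoint lift \cite{GJ}, whose coefficient at $p$ is $|a_1(p)|^2-1$. Now use Cauchy--Schwarz and the inequality $|a_1|\le V+|a_1|^2/V$, valid for all $V>0$:
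\[
|n_1|\ell\le\sum_p\frac{|b(p)a_1(p)|}{p^\sigma}+O(\sqrt\ell)\le V\sum_p\frac{|b(p)|}{p^\sigma}+O\Big(\frac\ell V+\sqrt\ell\Big).
\]
Taking $V$ to be a large constant gives the divergence.
\end{proof}

\begin{remark}
We do not prove the result for completely arbitrary $\pi_1,\dots,\pi_N$. By Corollary \ref{cor:iff} it is equivalent to \eqref{eq:l1}, a quantitative form of strong multiplicity one which we cannot establish in general. Selberg orthogonality for these $L$-functions has been proved by Jiang \cite{Ji}, but Corollary \ref{cor:psi} shows that orthogonality alone does not suffice.
\end{remark}

\noindent\textbf{Selberg class.} Functions in the Selberg class satisfy (E1), (E2) and (E4), and distinct ones are inequivalent \cite{MM}. Theorem \ref{thm:dich} therefore gives the following, without the orthonormality conjecture and without polynomial Euler factors.

\begin{corollary}
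Let $F_1,\dots,F_M$ be distinct functions in the Selberg class, and let $D_j\in\cF$ be non-zero. If $\sum_p|a_i(p)-a_j(p)|/p=\infty$ for one pair $i,j$, then $\sum_jD_jF_j$ has property {\rm(Z)}. This is the case if some quotient $F_i/F_j$ has a zero or a pole on the line $\sigma=1$.
\end{corollary}

\section{Winding numbers on the infinite torus}

The material in this section is essentially classical, and we include the short proofs. For $z\in\D^\cP$ and $n=\prod p^{v_p}$, put $z(n)=\prod z_p^{v_p}$. If $H(s)=\sum a(n)n^{-s}$ converges absolutely at $\sigma$, its Bohr lift is
\[
\widehat H_\sigma(z)=\sum_na(n)n^{-\sigma}z(n)\in\cA(\cP).
\]
It is jointly continuous in $(\sigma,z)$, it respects sums and products, and $\widehat H_\sigma((p^{-w})_p)=H(\sigma+w)$ for $\re w\ge0$. In Lemmas \ref{lem:bohr} and \ref{lem:gap}, $H$ is a non-zero Dirichlet series converging absolutely for $\sigma>1$.

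\begin{lemma}[Bohr]\label{lem:bohr}
A number $\sigma_0>1$ lies in $Z(H)$ if and only if $\widehat H_{\sigma_0}$ has a zero on $\T^\cP$. In that case, for every $\eps>0$, $H$ has $\gg T$ zeros with $|\sigma-\sigma_0|<\eps$ and $A<t<A+T$, for all large $T$ and uniformly in $A$.
\end{lemma}

\begin{proof}
If $\sigma_0\in Z(H)$, a zero on $\T^\cP$ exists by compactness. Conversely, let $z$ be such a zero. The function $\sum a(n)z(n)n^{-s}$ vanishes at $\sigma_0$, and has no zero on some arbitrarily small circle about $\sigma_0$. By Kronecker's theorem, the real $\tau$ for which $(p^{-i\tau})_p$ lies in a given neighbourhood of $z$ form a relatively dense set. If the neighbourhood is small, Rouch\'e's theorem gives a zero of $H(s+i\tau)$ inside the circle for each such $\tau$.
\end{proof}

So property (Z) means that $(1,1+\eta]\subseteq Z(H)$ for some $\eta>0$.

Let $f\in\cA(Q)$ have no zero on $\T^Q$. We denote by $\nu_p(f)$ the winding number of $f$ about $0$ as $z_p$ runs round $\T$, the other variables being fixed on $\T$. By connectedness it does not depend on those variables. It counts the zeros in $|z_p|<1$, so it is non-negative. By uniform continuity it vanishes for all large $p$. The next lemma is well known in finitely many variables; compare \cite[\S4.7]{Rud}.

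\begin{lemma}\label{lem:fill}
If $A\subseteq Q$ and $\nu_p(f)=0$ for all $p\in A$, then $f$ has no zero on $X_A=\D^A\times\T^{Q\setminus A}$. In particular, for $p\notin A$ one may compute $\nu_p(f)$ after setting the variables in $A$ equal to $0$.
\end{lemma}

\begin{proof}
Suppose that $f$ has no zero on $X_{A'}$, and let $p\in A\setminus A'$. Since $X_{A'}$ is connected, the winding number in $z_p$ is zero throughout $X_{A'}$. By the argument principle, $f$ has no zero on $X_{A'\cup\{p\}}$. By induction, $f$ has no zero on $X_{A'}$ for every finite $A'\subseteq A$. The maximum principle for $1/f$ gives $|f|\ge\min_{\T^Q}|f|$ on these sets, and their union is dense in $X_A$. The last assertion follows from the connectedness of $X_A$.
\end{proof}

We call a component of $(1,\infty)\setminus Z(H)$ a \emph{gap}. The vector $(\nu_p(\widehat H_\sigma))_p$ is constant on each gap. It encodes the mean motion studied by Jessen and Tornehave \cite{JT}, and the next lemma belongs to their theory.

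\begin{lemma}\label{lem:gap}
Distinct gaps have distinct vectors $(\nu_p)_p$.
\end{lemma}

\begin{proof}
Let $\sigma'<\sigma''$ lie in gaps with the same vector, and put $n=\prod p^{\nu_p}$. For $\sigma\in\{\sigma',\sigma''\}$, all winding numbers of $\widehat H_\sigma(z)/z(n)$ vanish. This function therefore has a continuous logarithm on $\T^\cP$; indeed, freezing all but finitely many variables changes it by a factor close to $1$. Hence $n^sH(s)$ has bounded argument on both vertical lines.

Fix a horizontal segment joining the two lines on which $H\ne0$. There are arbitrarily large $\tau$ with $|H(s+i\tau)-H(s)|<|H(s)|$ on this segment. By the argument principle, the number of zeros between the segment and its translate by $i\tau$ is bounded independently of $\tau$. By Lemma \ref{lem:bohr}, $Z(H)$ does not meet $(\sigma',\sigma'')$, so the two gaps coincide.
\end{proof}

Write $F^{>y}$ for the product of the local factors of $F$ at the primes $p>y$. The last lemma is a form of a result of Kaczorowski, Molteni and Perelli \cite{KMP}.

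\begin{lemma}\label{lem:indep}
Let $F_1,\dots,F_M$ be pairwise inequivalent. Then $F_1^{>y},\dots,F_M^{>y}$ are linearly independent over $\C$ for every $y$, and $F_1,\dots,F_M$ are linearly independent over $\cF$.
\end{lemma}

\begin{proof}
Among the non-trivial relations $\sum c_jF_j^{>y}=0$, for all $y$, take one with the fewest terms. It has at least two, say $c_1c_2\ne0$. Choose $p>y$ and $k$ with $a_1(p^k)\ne a_2(p^k)$. Compare coefficients at $n$ and at $p^kn$, where $n$ has no prime factor $\le p$. This gives $\sum c_j(a_j(p^k)-a_1(p^k))F_j^{>p}=0$, a shorter non-trivial relation, which is impossible.

Now suppose that $\sum D_jF_j=0$, where the $D_j$ involve only primes $\le y$. Write $D_jF_j/F_j^{>y}=\sum_ud_j(u)u^{-s}$, with $u$ composed of primes $\le y$. Then $\sum_jd_j(u)F_j^{>y}=0$ for each $u$, so every $D_j$ vanishes.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

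We need two tools. The first is a consequence of Erd\H os's solution \cite{Er} of the Littlewood--Offord problem.

\begin{lemma}\label{lem:LO}
Given integers $E,L\ge1$, put $n=E(4L^2E^2+1)$. Let $u_{e,l}$ be real functions on non-empty sets $X_l$, where $1\le e\le E$ and $l$ runs over a finite set, and let $\rho_e>0$ and $\gamma_e\in\R$. Suppose that for each $e$ there are at least $n$ indices $l$ for which $u_{e,l}$ takes two values differing by at least $\rho_e$. Then there are $x_l\in X_l$ such that
\[
\Big|\gamma_e+\sum_lu_{e,l}(x_l)\Big|\ge L\rho_e\qquad(1\le e\le E).
\]
\end{lemma}

\begin{proof}
Put $q=4L^2E^2+1$. Choose successively disjoint sets $I_e$, each consisting of $q$ indices with the stated property for $e$. For $l\in I_e$, choose $x_l$ independently and with equal probability from two points at which the values of $u_{e,l}$ differ by at least $\rho_e$. Fix the other $x_l$ arbitrarily.

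Condition on the $x_l$ with $l\notin I_e$. The outcomes for which the $e$-th sum lies in a given half-open interval of length $\rho_e$ form an antichain of subsets of $I_e$. By Sperner's theorem their probability is at most $2^{-q}\binom q{\lfloor q/2\rfloor}\le q^{-1/2}$. So the probability that one of the $E$ inequalities fails is at most $2LEq^{-1/2}<1$.
\end{proof}

The second tool is a theorem of Cartan \cite{Ca}; see also \cite[Ch.~VIII]{La}, and \cite[Theorem 1.9]{Ya} for the form used here. Consider a sequence of tuples $(f_0,\dots,f_M)$ of zero-free holomorphic functions on the open unit disc, with $f_0+\dots+f_M=0$. A set of indices $I$ is a \emph{$C$-class} if, for some $k\in I$, the sequences $f_j/f_k$, $j\in I$, are locally uniformly bounded and $\sum_{j\in I}f_j/f_k\to0$ locally uniformly.

\begin{theorem*}[Cartan]
After passing to a subsequence, either $\{0,\dots,M\}$ is a $C$-class, or there are two disjoint $C$-classes.
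\end{theorem*}

\begin{lemma}\label{lem:cartan}
For each $M\ge2$ there is $R$ with the following property. Let $h_1,\dots,h_M$ be holomorphic on the open unit disc, with
\[
|(h_i-h_j)(\tfrac12)-(h_i-h_j)(0)|\ge R\qquad(i\ne j).
\]
If $\max_j\re h_j(0)$ is attained by at least two indices, then $\sum_je^{h_j}$ has a zero in the disc.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $R\to\infty$, and we may assume that the maximum is attained at $1$ and $2$. Put $f_j=e^{h_j}$ and $f_0=-\sum_{j\ge1}f_j$. We first observe:
\begin{enumerate}
\item[($*$)] if $i,j\ge1$ are distinct, no subsequence of $f_i/f_j$ converges locally uniformly to a holomorphic function other than $0$.
\end{enumerate}
Indeed, such a limit would be zero-free by Hurwitz's theorem, so $(h_i-h_j)'$ would remain bounded on $[0,\frac12]$.

Apply Cartan's theorem, and let $I$ be a $C$-class with distinguished index $k$. By Montel's theorem we may assume that each $f_j/f_k$, $j\in I$, converges. The limits sum to $0$ and one of them is $1$. Hence some $j\ne k$ has a non-zero, and so zero-free, limit. By ($*$), $0\in\{j,k\}$. Thus there cannot be two disjoint $C$-classes, and we may take $I=\{0,\dots,M\}$.

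Exchanging $j$ and $k$ if necessary, we may assume that $k\ne0$; all quotients by $f_k$ still converge. Choose $i\in\{1,2\}$ with $i\ne k$. Since $|f_i(0)/f_k(0)|\ge1$, the limit of $f_i/f_k$ is non-zero. This contradicts ($*$).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may take $m(M)$ non-decreasing in $M$ and discard the terms with $d_j=0$. The case of a single remaining term is trivial, so we assume that all $d_j\ne0$. Let $R$ be as in Lemma \ref{lem:cartan}, let $E=\binom M2$, and fix an integer $L\ge4+\max(R,\log M)$. Take $n$ from Lemma \ref{lem:LO} and put $m=(E+2)n$. Note that $n\ge L$.

Write $f_j$ for the $j$-th term of $f$, and put
\[
U_{ij}(z)=\log|d_i/d_j|+\re\sum_{p\in Q}(g_{i,p}-g_{j,p})(z_p).
\]
Then $\big|\log|f_i/f_j|-U_{ij}\big|\le2$. Let $u_{ij,l}$ be the part of $U_{ij}$ coming from the primes in the block $B_l$. Each $f_j$ has a continuous logarithm, so all its winding numbers vanish.

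\smallskip
\emph{Step 1: the winding numbers vanish on at least $2n$ blocks.}
On $\T^{B_l}$ the function $u_{ij,l}$ has mean zero, and its maximum is at least $1$ by \eqref{eq:blocks} and the maximum principle. So its oscillation there is at least $1$. For each pair $i<j$, mark $n$ blocks on which this oscillation is largest, and let $\rho_{ij}=\rho_{ji}\ge1$ be the least of these $n$ oscillations. At least $2n$ blocks remain unmarked, and on each of them $u_{ij,l}$ oscillates by at most $\rho_{ij}$.

By Lemma \ref{lem:LO}, with the variables outside $B$ fixed, there is $z^0\in\T^Q$ such that $|U_{ij}(z^0)|\ge L\rho_{ij}$ for all $i\ne j$. Since $U_{ij}+U_{jk}=U_{ik}$, some index $i$ satisfies $U_{ij}(z^0)\ge L\rho_{ij}$ for all $j\ne i$. Let $p$ lie in an unmarked block, and let $z_p$ run round $\T$ with the other variables fixed at $z^0$. Along this circle,
\[
\log|f_i/f_j|\ge(L-1)\rho_{ij}-2\ge\log M\qquad(j\ne i).
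\]
Hence $|f-f_i|<|f_i|$ there, and $\nu_p(f)=0$.

Let $A$ be the union of $n$ unmarked blocks, and $A'$ the union of $n$ others. By Lemma \ref{lem:fill}, $f$ has no zero on $X_{A\cup A'}$, which contains $X_A$.

\smallskip
\emph{Step 2: one term is the largest wherever the variables in $A$ vanish.}
By \eqref{eq:blocks}, each $u_{ij,l}$ takes the value $0$ and a value $\ge1$ on the polydisc $|w_p|\le\frac12$. So Lemma \ref{lem:LO} gives $w=(w_p)_{p\in A}$ with $|w_p|\le\frac12$ and
\[
\Big|\re\sum_{p\in A}(g_{i,p}-g_{j,p})(w_p)\Big|\ge L\qquad(i\ne j).
\]
For $x\in\T^{Q\setminus A}$, let $h_j(\lambda)$ be a holomorphic logarithm of $f_j(2\lambda w,x)$ on $|\lambda|<1$. Between $\lambda=0$ and $\lambda=\frac12$, each $h_i-h_j$ changes by at least $L-4\ge R$ in modulus. The sum $\sum e^{h_j(\lambda)}=f(2\lambda w,x)$ has no zero. By Lemma \ref{lem:cartan}, $\max_j|f_j(0,x)|$ is attained by exactly one index. This index is locally constant in $x$, hence constant, and we now call it $i$.

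Thus $U_{ji}(0,x)\le2$ for all $x$ and all $j\ne i$. Maximizing in each variable separately gives
\[
\log|d_j/d_i|+\sum_{p\in Q\setminus A}\mu_{ji}(p,1)\le2 .
\]

\smallskip
\emph{Step 3: conclusion.}
The primes in $A'$ contribute at least $n\ge L$ to the last sum. Hence
\begin{equation}\label{eq:dom}
\log|d_j/d_i|+\sum_{p\in Q\setminus(A\cup A')}\mu_{ji}(p,1)\le-2-\log M\qquad(j\ne i).
\end{equation}
As all $\mu_{ji}(p,1)\ge0$, this proves (b). It also shows that $|f_j|\le|f_i|/M$ for $j\ne i$ wherever the variables in $A\cup A'$ vanish. By the last assertion of Lemma \ref{lem:fill}, $\nu_p(f)=0$ for $p\notin A\cup A'$. So all winding numbers vanish, and Lemma \ref{lem:fill} with $A=Q$ gives (a).
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:dich} and \ref{thm:range}}

Let $F_1,\dots,F_M$ be pairwise separated. For $\sigma>1$, the Bohr lift of $F_j$ is $\exp(\sum_pg_{j,p}(z_p))$, where
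\[
g_{j,p}(w)=\sum_{k\ge1}b_j(p^k)p^{-k\sigma}w^k .
\]
By (E2), these functions satisfy the requirements of Proposition \ref{prop:main}. We write $\mu^\sigma_{ij}$ for the corresponding maxima. Carath\'eodory's inequality for Taylor coefficients gives, for every $k\ge1$,
\[
\mu_{ij}^\sigma(p,1)\ge\mu^\sigma_{ij}(p,\tfrac12)\ge2^{-k-1}|b_i(p^k)-b_j(p^k)|\,p^{-k\sigma}.
\]
Given $y\ge1$, put $Q=\{p>y\}$. By separation we can choose disjoint finite sets $B_1,\dots,B_m\subset Q$ and $\eta_0\in(0,1]$ such that \eqref{eq:blocks} holds for all $\sigma\in(1,1+\eta_0]$. These depend only on $y$ and the $F_j$. By separation again,
\begin{equation}\label{eq:Lambda}
\Lambda(\sigma):=\min_{i\ne j}\sum_{p\in Q\setminus B}\mu^\sigma_{ij}(p,1)\to\infty\qquad(\sigma\to1^+).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $F=\sum D_jF_j$, which is non-zero by Lemma \ref{lem:indep}. Choose $y$ so that the $D_j$ involve only primes $\le y$. Suppose that $\sigma\in(1,1+\eta_0]$ does not lie in $Z(F)$, so that $\widehat F_\sigma$ has no zero on $\T^\cP$. For $x\in\T^{\cP\setminus Q}$, apply Proposition \ref{prop:main} to $\widehat F_\sigma(x,\cdot)$, with $e_j=0$ and
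\[
d_j(x)=\widehat D_{j,\sigma}(x)\exp\Big(\sum_{p\le y}g_{j,p}(x_p)\Big).
\]
We obtain an index $i$ with $|d_i(x)|>e^{\Lambda(\sigma)}|d_j(x)|$ for all $j\ne i$. It is the unique index maximizing $|d_j(x)|$, so by connectedness it does not depend on $x$.

Take logarithms and integrate over $x$ with respect to Haar measure. Each $\re g_{j,p}$ has mean zero, so
\[
\Lambda(\sigma)\le\int\log|\widehat D_{i,\sigma}|-\int\log|\widehat D_{j,\sigma}|\qquad(j\ne i).
\]
The first integral is bounded above, because $D_i\in\cW$. By subharmonicity in each of the finitely many variables, the second is at least $\int\log|\widehat D_{j,2}|$. This is finite since $D_j\ne0$. Hence $\Lambda(\sigma)$ is bounded independently of $\sigma$. By \eqref{eq:Lambda}, every $\sigma$ close enough to $1$ lies in $Z(F)$, and Lemma \ref{lem:bohr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
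Not being separated is an equivalence relation, and within a class $F_i/F_j\in\cW$. So the terms of one class sum to $DF_j$ with $D\in\cW$. Discard the classes whose sum is zero. If at most one remains, the second alternative of the theorem holds. Under the hypotheses of the last assertion, there are at least two classes, and none is discarded, by Lemma \ref{lem:indep}.

It therefore suffices to prove property (Z) when $M\ge2$, the $F_j$ are pairwise separated, and the $D_j\in\cW$ are non-zero. We may assume that $F\ne0$. Since $D_1\cdots D_M\ne0$, there is $x\in\T^\cP$ with $\widehat D_{j,1}(x)\ne0$ for all $j$. By continuity there are $y$ and $\eta_1>0$ such that
\[
|\widehat D_{j,\sigma}(z)/\widehat D_{j,1}(x)-1|\le\tfrac12
\]
whenever $1\le\sigma\le1+\eta_1$, $z\in\D^\cP$, and $z_p=x_p$ for $p\le y$. Fix the variables $p\le y$ in this way. Let $e_j$ be the principal logarithm of the above quotient, so that $e_j\in\cA(Q)$ and $|e_j|\le\log2$. Put
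\[
d_j=\widehat D_{j,1}(x)\exp\Big(\sum_{p\le y}g_{j,p}(x_p)\Big).
\]
By (E4$^*$), $\log|d_j|$ is bounded as $\sigma\to1^+$. If $\sigma\le1+\min(\eta_0,\eta_1)$ and $\sigma\notin Z(F)$, Proposition \ref{prop:main}(b) gives $\Lambda(\sigma)\ll1$. By \eqref{eq:Lambda} this is impossible near $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Take $y=1$ and $\eta=\eta_0$, and normalize so that $\max_j|c_j|=1$. By Lemma \ref{lem:indep}, $F\ne0$, so $Z(F)$ is bounded. By Theorem \ref{thm:main}, $Z(F)$ contains an interval $(1,1+\eps]$.

\smallskip
\emph{No bounded gap meets $(1,1+\eta]$.}
Let $\sigma\in(1,1+\eta]\setminus Z(F)$. By Proposition \ref{prop:main}(a), with $d_j=c_j$ and $e_j=0$, the function $\widehat F_\sigma$ has no zero on $\D^\cP$. Hence $F(s)\ne0$ for $\re s\ge\sigma$, that is, $\sigma^*(F)\le\sigma$.

\smallskip
\emph{The number of gaps is bounded.}
Write $F=\sum a(n)n^{-s}$. By linear independence there are $N_0$ and $\delta>0$, independent of the $c_j$, such that $\max_{n\le N_0}|a(n)|\ge\delta$. Let $\sigma\ge1+\eta$ lie in a gap. The Fourier coefficients of $\widehat F_\sigma$ are $a(n)n^{-\sigma}$, so $|\widehat F_\sigma(z)|\ge\delta N_0^{-\sigma}$ for some $z\in\T^\cP$.

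Put $\sigma_1=1+\eta/2$, fix a prime $p$, and let $r=p^{\sigma-\sigma_1}$. As a function of $z_p$ alone, $\widehat F_\sigma$ extends holomorphically to $|z_p|<r$. There it is bounded by $K_0=\sum_j\sum_n|a_j(n)|n^{-\sigma_1}$, and it has $\nu_p$ zeros in the unit disc. On $\T$, the Blaschke factor of the disc of radius $r$ belonging to such a zero has modulus at most $2r/(1+r^2)$. Therefore
\[
\delta N_0^{-\sigma}\le K_0\big(\cosh((\sigma-\sigma_1)\log p)\big)^{-\nu_p}.
\]
Since $\log\cosh((\sigma-\sigma_1)\log p)\gg_\eta\sigma\log p$, we get $\nu_p\log p\ll1$, uniformly in $p$, $\sigma$ and the $c_j$. So the vector $(\nu_p)_p$ belongs to a fixed finite set, and Lemma \ref{lem:gap} bounds the number of gaps.

\smallskip
\emph{There are no isolated points.}
Suppose that $\sigma_0$ is isolated in $Z(F)$. Choose $y'$ so that $\nu_p=0$ for $p>y'$ on both adjacent gaps. Write points as $(x,z)$, with $x\in\T^{\{p\le y'\}}$ and $z\in\D^{\{p>y'\}}$. By Lemma \ref{lem:fill}, $\widehat F_\sigma(x,z)\ne0$ for all $\sigma\ne\sigma_0$ close to $\sigma_0$.

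Suppose that $\widehat F_{\sigma_0}(x,0)=0$ for some $x$. Hurwitz's theorem, applied to $\lambda\mapsto\widehat F_\sigma(x,\lambda z)$ as $\sigma\to\sigma_0$, shows that $\widehat F_{\sigma_0}(x,z)=0$ for all $z$. Taking $z_p=p^{-it}$, $t\in\R$, gives a non-trivial linear relation between the $F_j^{>y'}$. This contradicts Lemma \ref{lem:indep}.

Hence $\widehat F_\sigma(x,0)\ne0$ for all $x$ and all $\sigma$ in a full neighbourhood of $\sigma_0$. The numbers $\nu_p$ with $p\le y'$ may be computed at $z=0$, so they agree on the two adjacent gaps. This contradicts Lemma \ref{lem:gap}, and the first part of the theorem is proved.

\smallskip
\emph{The second part.}
Under (E4), we have $\sum_{j\ge2}|c_jF_j(s)|\ll\Phi(\sigma)|c_1F_1(s)|$ for $\re s\ge\sigma>1$. So $\sigma^*(F)\le\sigma$ when $\Phi(\sigma)$ is small enough.

Conversely, let $\sigma\in(1,1+\eta]\setminus Z(F)$. The index $i$ in Proposition \ref{prop:main}(b) must be $1$, since $|c_1|$ is maximal. By (E4) and the finiteness of $B$,
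\[
\sum_{p\notin B}\mu^\sigma_{j1}(p,1)=\sum_p\frac{|a_j(p)-a_1(p)|}{p^\sigma}+O(1).
\]
So (b) gives $\Phi(\sigma)\ll1$, with a constant depending only on the $F_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and A. Ghosh, \emph{Around the Davenport--Heilbronn function}, Russian Math. Surveys \textbf{66} (2011), 221--270.

\bibitem{BT} A. R. Booker and F. Thorne, \emph{Zeros of $L$-functions outside the critical strip}, Algebra Number Theory \textbf{8} (2014), 2027--2042.

\bibitem{Ca} H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{45} (1928), 255--346.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series}, J. London Math. Soc. \textbf{11} (1936), 181--185.

\bibitem{Er} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

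\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem{JT} B. Jessen and H. Tornehave, \emph{Mean motions and zeros of almost periodic functions}, Acta Math. \textbf{77} (1945), 137--279.

\bibitem{Ji} Y. Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653.

\bibitem{KMP} J. Kaczorowski, G. Molteni and A. Perelli, \emph{Linear independence of $L$-functions}, Forum Math. \textbf{18} (2006), 1--7.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

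\bibitem{Kir} S. Kirila, \emph{Combinations of $L$-functions and their non-coincident zeros for $\sigma>1$}, arXiv:2005.00941.

\bibitem{La} S. Lang, \emph{Introduction to complex hyperbolic spaces}, Springer, New York, 1987.

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{Strong multiplicity one for Selberg's class}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 315--320.

\bibitem{PR} \L. Pa\'nkowski and M. Righetti, \emph{Zeros of $L(s)+L(2s)+\cdots+L(Ns)$ in the region of absolute convergence}, arXiv:1909.08301.

\bibitem{R1} M. Righetti, \emph{Zeros of combinations of Euler products for $\sigma>1$}, Monatsh. Math. \textbf{180} (2016), 337--356; arXiv:1412.6331.

\bibitem{R2} M. Righetti, \emph{On the density of zeros of linear combinations of Euler products for $\sigma>1$}, Algebra Number Theory \textbf{11} (2017), 2131--2163.

\bibitem{Rud} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

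\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{SW} E. Saias and A. Weingartner, \emph{Zeros of Dirichlet series with periodic coefficients}, Acta Arith. \textbf{140} (2009), 335--344.

\bibitem{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Ya} K. Yamanoi, \emph{Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties}, arXiv:2304.05715.

\end{thebibliography}

\end{document}
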